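\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mto}{\mapsto}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\bf\Large A short construction of manifolds of\\[1mm]
mappings on cartesian products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

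\begin{abstract}
\noindent
Let $M$ be a finite product of compact manifolds with rough boundary, and let $N$ be a locally convex manifold which can be covered by local additions. Gl\"ockner and Schmeding proved that $C^\alpha(M,N)$ has a canonical manifold structure, inherits local additions, and obeys an exponential law. We give a short proof of this theorem. One criterion for continuity takes care of the topology, and one construction of charts yields both the manifold and its tangent bundle. No exponential law for differentiable maps is assumed.
\end{abstract}
{\bf Classification:} 58D15 (primary); 46E40, 46T10, 46T20 (secondary)\\[1mm]
{\bf Key words:} manifold of mappings; local addition; exponential law; compact-open topology; rough boundary

\tableofcontents

\section{Introduction and statement of the results}
Going back to Eells \cite{Eel}, charts for manifolds of mappings are obtained by writing the maps near $f\colon M\to N$ as $\Sigma\circ\tau$. Here $\tau$ is a vector field along~$f$, and $\Sigma$ is a Riemannian exponential map or, more generally, a local addition (see \cite{Mic,KaM}). Amiri, Gl\"ockner and Schmeding \cite{AGS} carried this out for $C^\ell(M,N)$ when $M$ is compact with rough boundary and $N$ is modeled on locally convex spaces; see also \cite[Section~4.2]{GaN}. They characterized the resulting manifold by the property that $g\colon L\to C^\ell(M,N)$ is $C^k$ exactly when
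\[
g^\wedge\colon L\times M\to N,\quad (x,y)\mto g(x)(y)
\]
is $C^{k,\ell}$. Gl\"ockner and Schmeding then passed to Alzaareer's $C^\alpha$-maps \cite{Alz}, which have a separate order of differentiability in each factor of a product. Our aim is a short proof of their main result \cite[Theorem~1.1]{GS}. Its terms are explained after the statement.

\begin{thm}\label{main}
Let $M=M_1\times\cdots\times M_n$ be a product of compact smooth manifolds with rough boundary and $\alpha\in(\N_0\cup\{\infty\})^n$. If $N$ is a smooth manifold modeled on locally convex spaces which can be covered by local additions, then $C^\alpha(M,N)$ carries a canonical smooth manifold structure. Moreover:
\begin{itemize}
\item[\rm(a)] The manifold $C^\alpha(M,N)$ can be covered by local additions, and it has a local addition whenever $N$ has one.
\item[\rm(b)] For each product $L=L_1\times\cdots\times L_m$ of compact smooth manifolds with rough boundary and each $\beta\in(\N_0\cup\{\infty\})^m$, the map
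\[
\Phi\colon C^\beta(L,C^\alpha(M,N))\to C^{\beta,\alpha}(L\times M,N),\quad g\mto g^\wedge
\]
is a $C^\infty$-diffeomorphism for canonical manifold structures.
\end{itemize}
\end{thm}

A \emph{local addition} on $N$ is a smooth map $\Sigma\colon U\to N$ on an open neighbourhood $U\sub TN$ of the zero-section such that $\Sigma(0_p)=p$ for all $p\in N$ and $\theta:=(\pi_{TN},\Sigma)$ is a diffeomorphism from $U$ onto an open set $U'\sub N\times N$. To be \emph{covered by local additions} means to be an upward directed union of open subsets, each of which has a local addition.

\begin{defn}\label{canonical}
Let $Z$ be a manifold, $L=L_1\times\cdots\times L_m$ any product of manifolds with rough boundary (possibly infinite-dimensional), and $\beta\in(\N_0\cup\{\infty\})^m$. We call $g\colon L\to C^\alpha(M,Z)$ a \emph{$C^\beta$-family} if $g^\wedge$ is $C^{\beta,\alpha}$. A smooth manifold structure on $C^\alpha(M,Z)$ is \emph{canonical} if its topology is the compact-open $C^\alpha$-topology and, for all such $L$ and~$\beta$, the $C^\beta$-maps $L\to C^\alpha(M,Z)$ are precisely the $C^\beta$-families.
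\end{defn}

This is the notion of \cite[Definition~1.2]{GS}. Two canonical structures agree, as the identity map from one to the other is a $C^\infty$-family and hence smooth.

We keep the classical charts, but shorten the argument in three places.
\begin{itemize}
\item[(i)] \emph{The topology.} In \cite[Section~3 and Appendix~A]{GS}, a series of lemmas on restrictions, submanifolds and products is developed in order to embed the modeling spaces into products of vector-valued function spaces. We instead test the topology with maps from an arbitrary topological space (Lemma~\ref{criterion}). This gives the seminorms of the modeling spaces directly, and their exponential law follows from the mean value inequality.
\item[(ii)] \emph{The tangent bundle.} For (a), one has to identify $TC^\alpha(M,N)$ with $C^\alpha(M,TN)$. The proof in \cite{GS} normalizes the local addition, lifts it to $TN$ with the canonical flip of $T^2N$, and compares charts using results carried over from \cite[Appendix~A]{AGS}. None of this is needed here. We allow charts modeled on any vector bundle over $N$ and differentiate $\Sigma$ along the fibres. In the resulting charts for $C^\alpha(M,TN)$, the identification is the identity map.
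\item[(iii)] \emph{The atlas.} Proposition~\ref{atlas} shows at one stroke that all these charts are compatible and define a canonical structure, whichever local additions they come from. No passage to a directed union of manifolds is required.
\end{itemize}
Beyond elementary calculus in locally convex spaces, we use only Schwarz' Theorem and the Chain Rule for $C^\alpha$-maps, and the classical description of continuous maps into $C(Y,Z)$ for locally compact~$Y$. These are stated in Section~\ref{secprel}.

Several ingredients are due to others. Checking chart changes by an exponential law is the method of \cite{AGS,GS} (cf.\ also \cite{KaM}), and the formal deduction of (b) from (a) is essentially that of \cite{GS}. The coordinate formulas in Lemma~\ref{coordinates} also underlie the last lemma of \cite[Section~3]{GS}. Lemma~\ref{sections}\,(b) is known from \cite[Section~5]{GS}, where it is reduced to the vector-valued exponential law of \cite{Alz} (cf.\ \cite{AaS}); we apply the usual difference quotient argument to the space of sections itself. Charts from general vector bundles, and differentiation along the fibres, occur in Palais' work on section spaces \cite{Pal} and in Stacey's on loop spaces \cite[Section~4]{Sta}.

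\section{Preliminaries and notation}\label{secprel}
Locally convex spaces are real and Hausdorff, and we use Bastiani's calculus as presented in \cite{GaN}. Call a subset $V$ of a locally convex space \emph{admissible} if its interior $V^o$ is dense in $V$ and each point has a convex neighbourhood in~$V$. The charts of a \emph{manifold with rough boundary} have admissible images; those of a \emph{manifold} have open images. Both kinds are smooth and Hausdorff, and the modeling space may vary with the chart. The letters $\gamma,\delta$ denote multi-indices with finite entries, and $e_j$ is the $j$th unit multi-index.

\begin{numba}\label{calpha}
Let $V=V_1\times\cdots\times V_n$ with admissible sets $V_j\sub H_j$, let $F$ be a locally convex space, and put $H^\gamma:=H_1^{\gamma_1}\times\cdots\times H_n^{\gamma_n}$. A map $h\colon V\to F$ is $C^\alpha$ if there are continuous maps
\[
d^\gamma h\colon V\times H^\gamma\to F\qquad(\gamma\leq\alpha)
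\]
such that $d^0h=h$ and, for $y\in V^o$, the vector $d^\gamma h(y;w)$ is the iterated directional derivative of $h$ at $y$ in the directions listed in~$w$, those in $H_1$ being taken first. We regard each $H_j$ as a subspace of $H_1\times\cdots\times H_n$, and write $(w,u)$ for the list obtained by appending $u\in H_j$ to the $j$th block of~$w$.

A continuous map from a product of manifolds with rough boundary to a manifold is $C^\alpha$ if it is so locally, in products of charts of the factors. We identify the domain of such a \emph{product chart} with its image. The symbol $C^{\beta,\alpha}$ refers to the concatenation of $\beta$ and~$\alpha$.
\end{numba}

\begin{numba}\label{rules}
We use two rules for a $C^\alpha$-map~$h$.

\emph{Schwarz' Theorem} \cite[Proposition~3.5]{Alz}. At interior points, the derivatives defining $d^\gamma h$ may be taken in any order. In particular, $d^\gamma h(y;\cdot)$ is multilinear.

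\emph{Chain Rule} \cite[Lemma~3.16]{Alz}. If $k,k_1,\ldots,k_n$ are smooth, then the map $k\circ h\circ(k_1\times\cdots\times k_n)$ is $C^\alpha$ whenever it is defined. In particular, the choice of charts in~\ref{calpha} does not matter.

It is clear from the definition that a pair of $C^\alpha$-maps is $C^\alpha$.
\end{numba}

The next lemma allows variables to be frozen at boundary points (cf.\ \cite[Section~3]{AaS}). It is proved in Appendix~\ref{app}.

\begin{la}\label{freeze}
Let $h\colon V\to F$ be $C^\alpha$, $\gamma+e_j\leq\alpha$, $(y,w)\in V\times H^\gamma$ and $u\in H_j$. Let $t\neq0$ be such that $y_j+su\in V_j^o$ for $|s|\leq|t|$. Put $c(s):=d^\gamma h(y+su;w)$ and $b(s):=d^{\gamma+e_j}h(y+su;w,u)$. Then every continuous seminorm $q$ on $F$ satisfies
\begin{equation}\label{mvi}
q\Big(\frac{c(t)-c(0)}{t}-b(0)\Big)\leq\sup_{|s|\leq|t|}q\big(b(s)-b(0)\big).
\end{equation}
Consequently, for a $C^{\beta,\alpha}$-map $G\colon L\times V\to F$ on a product of admissible sets, each $G(\cdot,y)$ is $C^\beta$ with differentials $d^{\delta,0}G(\cdot,y;\cdot)$, and each $d^{\delta,0}G(x,\cdot\,;v)$ is $C^\alpha$ with differentials $d^{\delta,\gamma}G(x,\cdot\,;v,\cdot)$.
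\end{la}

\begin{numba}\label{co}
Let $X,Y,Z$ be topological spaces, with $Y$ locally compact Hausdorff, and give $C(Y,Z)$ the compact-open topology. Then $g\colon X\to C(Y,Z)$ is continuous if and only if $g^\wedge\colon X\times Y\to Z$ is continuous \cite[Theorem~46.11]{Mun}. For a locally convex space~$F$, the topology of $C(Y,F)$ is defined by the seminorms $h\mto\sup_K q\circ h$, where $K\sub Y$ is compact and $q$ is a continuous seminorm on~$F$.
\end{numba}

\section{The compact-open {\boldmath$C^\alpha$}-topology}
From now on, $M$ and $\alpha$ are as in Theorem~\ref{main}, and $Z$ is a manifold. By compactness and Riesz' Theorem, the $M_j$ are finite-dimensional. Hence
\[
T^\gamma M:=T^{\gamma_1}M_1\times\cdots\times T^{\gamma_n}M_n
\]
is locally compact, and so is $W\times H^\gamma$ for each product chart domain~$W$.

\begin{defn}
For $f\in C^\alpha(M,Z)$ and $\gamma\leq\alpha$, define $T^\gamma f\colon T^\gamma M\to T^{|\gamma|}Z$ by forming the tangent map $\gamma_n$ times in the last variable, then $\gamma_{n-1}$ times in the preceding one, and so on, the other variables being kept fixed. The \emph{compact-open $C^\alpha$-topology} is the initial topology for the maps
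\[
C^\alpha(M,Z)\to C(T^\gamma M,T^{|\gamma|}Z),\quad f\mto T^\gamma f\qquad(\gamma\leq\alpha).
\]
\end{defn}

That $T^\gamma f$ exists and is continuous is part of the next lemma, proved in Appendix~\ref{app}. In the situation of~\ref{calpha}, a point of $T^\gamma V$ consists of a base point $y\in V$ and finitely many \emph{fibre coordinates}, each lying in some~$H_j$.

\begin{la}\label{coordinates}
For a $C^\alpha$-map $h\colon V\to F$ and $\gamma\leq\alpha$, the map $T^\gamma h\colon T^\gamma V\to F^{2^{|\gamma|}}$ exists, and the following hold.
\begin{itemize}
\item[\rm(a)] Each component of $T^\gamma h$ is a finite sum of terms $d^\delta h(y;w)$, where $\delta\leq\gamma$ and the entries of $w$ are fibre coordinates. The form of the sum does not depend on~$h$.
\item[\rm(b)] There is a continuous map $\iota_\gamma\colon V\times H^\gamma\to T^\gamma V$, independent of~$h$, such that $d^\gamma h$ is the last component of $T^\gamma h\circ\iota_\gamma$.
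\end{itemize}
\end{la}

Let $X$ be a topological space and $g\colon X\to C^\alpha(M,Z)$ a map. A \emph{window} for $g$ is a set $X'\times W$, with $X'\sub X$ open and $W\sub M$ a product chart domain, together with a chart $\psi$ of $Z$ whose domain contains $g^\wedge(X'\times W)$.

\begin{la}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $g$ is continuous.
\item[\rm(b)] $(x,z)\mto T^\gamma(g(x))(z)$ is continuous on $X\times T^\gamma M$ for all $\gamma\leq\alpha$.
\end{itemize}
If a cover of $X\times M$ by windows is given, then these are also equivalent to:
\begin{itemize}
\item[\rm(c)] For each window of the cover, $(x,y,w)\mto d^\gamma(\psi\circ g(x))(y;w)$ is continuous on $X'\times W\times H^\gamma$ for all $\gamma\leq\alpha$.
\end{itemize}
In particular, every $C^\beta$-family is continuous.
\end{la}
\begin{proof}
By~\ref{co}, (a) and (b) are equivalent. Condition (b) can be checked on the open sets $X'\times T^\gamma W$, where it says that $T^\gamma(\psi\circ g(x))(z)$ is continuous in $(x,z)$. Thus (c) implies (b) by Lemma~\ref{coordinates}\,(a), and (b) implies (c) by Lemma~\ref{coordinates}\,(b). For a $C^\beta$-family, windows cover $L\times M$ because $g^\wedge$ is continuous, and the map in (c) is $d^{0,\gamma}(\psi\circ g^\wedge)$ by Lemma~\ref{freeze}.
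\end{proof}

\begin{la}\label{pointwise}
Let $Z_1,Z_2$ be manifolds, $\Omega\sub Z_1\times Z_2$ be open and $k\colon\Omega\to Z$ be smooth. Then
\[
[\Omega]:=\{(f_1,f_2)\in C^\alpha(M,Z_1)\times C^\alpha(M,Z_2)\colon (f_1,f_2)(M)\sub\Omega\}
\]
is open, and $k_*\colon[\Omega]\to C^\alpha(M,Z)$, $(f_1,f_2)\mto k\circ(f_1,f_2)$ is continuous. If $g_1,g_2$ are $C^\beta$-families with $(g_1,g_2)(L)\sub[\Omega]$, then $k_*\circ(g_1,g_2)$ is a $C^\beta$-family. The same holds with one factor in place of two.
\end{la}
\begin{proof}
By Lemma~\ref{criterion}, $T^\gamma f_i(z)$ is jointly continuous in $(f_i,z)$. The case $\gamma=0$ and compactness of $M$ show that $[\Omega]$ is open. Functoriality of $T$ gives
\[
T^\gamma(k\circ(f_1,f_2))=T^{|\gamma|}k\circ(T^\gamma f_1,T^\gamma f_2),
\]
so $k_*$ is continuous by Lemma~\ref{criterion} again. The assertion on families is the Chain Rule. For one factor, let $Z_2$ be a point.
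\end{proof}

\section{Canonical manifold structures}
We first treat the modeling spaces and then give a general construction of canonical atlases.

\begin{numba}\label{setup}
Let $\pi\colon E\to N$ be a smooth vector bundle over a manifold~$N$, and let $f\in C^\alpha(M,N)$. Give
\[
\Gamma_f(E):=\{\tau\in C^\alpha(M,E)\colon\pi\circ\tau=f\}
\]
the topology induced by $C^\alpha(M,E)$. Choose a cover $\cW$ of $M$ by product chart domains $W$ such that $f(W)$ lies in a chart domain of $N$ over which $E$ is trivial, and fix such a trivialization, with fibre~$F_W$. On~$W$, any lift $\tau$ of $f$ takes the form $(f,\tau_W)$ with $\tau_W\colon W\to F_W$, and $\tau$ is $C^\alpha$ if and only if all $\tau_W$ are. So $\Gamma_f(E)$ is a vector space under the pointwise operations, and we have linear maps
\[
\lambda_{W,\gamma}\colon\Gamma_f(E)\to C(W\times H^\gamma,F_W),\quad\tau\mto d^\gamma\tau_W\qquad(W\in\cW,\ \gamma\leq\alpha).
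\]
\end{numba}

\begin{la}\label{sections}
\begin{itemize}
\item[\rm(a)] The topology of $\Gamma_f(E)$ is initial for the maps $\lambda_{W,\gamma}$. Hence $\Gamma_f(E)$ is a locally convex space, its point evaluations are continuous linear, and $\Gamma_f(E\oplus E)=\Gamma_f(E)\times\Gamma_f(E)$ as locally convex spaces.
\item[\rm(b)] For $L$ and $\beta$ as in Definition~{\rm\ref{canonical}}, a map $g\colon L\to\Gamma_f(E)$ is $C^\beta$ if and only if it is a $C^\beta$-family.
\end{itemize}
\end{la}
\begin{proof}
(a) For any topological space $X$ and map $g\colon X\to\Gamma_f(E)$, the sets $X\times W$ are windows, in which the base component $f$ does not depend on~$x$. By Lemma~\ref{criterion} and~\ref{co}, $g$ is therefore continuous if and only if all $\lambda_{W,\gamma}\circ g$ are. This property characterizes the initial topology.

(b) Both conditions are local in~$L$, so let $L$ be a product of admissible sets. Put $G_W(x,y):=g(x)_W(y)$. Then $g$ is a $C^\beta$-family if and only if all $G_W$ are $C^{\beta,\alpha}$. Both implications rest on the formula
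\begin{equation}\label{key}
\lambda_{W,\gamma}\big(d^\delta g(x;v)\big)(y;w)=d^{\delta,\gamma}G_W(x,y;v,w)\qquad(\delta\leq\beta,\ \gamma\leq\alpha).
\end{equation}

Suppose that $g$ is $C^\beta$. The left-hand side of (\ref{key}) is continuous in all variables, by (a) and~\ref{co}. At interior points it is the required iterated derivative of~$G_W$, since $\tau\mto\tau_W(y)$ is continuous linear. So $G_W$ is $C^{\beta,\alpha}$.

Conversely, suppose that all $G_W$ are $C^{\beta,\alpha}$. By Lemma~\ref{freeze}, the map $x\mto g(x)(y)\in E_{f(y)}$ is $C^\beta$ for each $y\in M$. Let $g_\delta(x;v)(y)$ be its $\delta$th differential at $(x;v)$. Then $g_\delta(x;v)_W=d^{\delta,0}G_W(x,\cdot\,;v)$. By Lemma~\ref{freeze} again, $g_\delta(x;v)\in\Gamma_f(E)$, and (\ref{key}) holds with $g_\delta$ in place of $d^\delta g$. Hence $g_\delta$ is continuous, by (a) and~\ref{co}.

As $g_0=g$, it remains to see that the $g_\delta$ arise from one another by differentiation in $\Gamma_f(E)$. Let $x\in L^o$ and $\delta+e_j\leq\beta$, and let $u$ be a direction in the $j$th factor of~$L$. For small~$s$, put
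\[
c(s):=g_\delta(x+su;v),\qquad b(s):=g_{\delta+e_j}(x+su;v,u).
\]
The topology of $\Gamma_f(E)$ is defined by the seminorms $\|\tau\|:=\sup_K q\circ\lambda_{W,\gamma}(\tau)$, with $K\sub W\times H^\gamma$ compact and $q$ a continuous seminorm on~$F_W$. Apply (\ref{mvi}) to $d^{\delta,\gamma}G_W$ and take the supremum over $(y,w)\in K$. This yields
\[
\Big\|\frac{c(t)-c(0)}{t}-b(0)\Big\|\leq\sup_{|s|\leq|t|}\|b(s)-b(0)\|.
\]
The right-hand side tends to $0$ with~$t$, since $b$ is continuous. So $c'(0)=b(0)$, and $g$ is $C^\beta$ with $d^\delta g=g_\delta$.
\end{proof}

\begin{defn}\label{chartbundle}
A \emph{chart bundle} for $Z$ is a smooth map $\sigma\colon D\to Z$, defined on an open subset $D$ of a smooth vector bundle $\pi\colon E\to N$, such that $\theta:=(\pi,\sigma)$ is a diffeomorphism from $D$ onto an open set $D'\sub N\times Z$. Given also $f\in C^\alpha(M,N)$, we put
\begin{gather*}
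O_f:=\{\tau\in\Gamma_f(E)\colon\tau(M)\sub D\},\\
O_f':=\{h\in C^\alpha(M,Z)\colon(f,h)(M)\sub D'\},\\
\phi_f\colon O_f\to O_f',\quad\tau\mto\sigma\circ\tau.
\end{gather*}
The map $\phi_f$ is a bijection with inverse $h\mto\theta^{-1}\circ(f,h)$.
\end{defn}

\begin{prop}\label{atlas}
Consider any set of pairs $(\sigma,f)$ as in Definition~{\rm\ref{chartbundle}} for which the sets $O_f'$ cover $C^\alpha(M,Z)$. Then the maps $\phi_f^{-1}$ form an atlas of a canonical manifold structure on $C^\alpha(M,Z)$.
\end{prop}
\begin{proof}
The space $C^\alpha(M,Z)$ is Hausdorff, as its point evaluations are continuous. By Lemma~\ref{pointwise}, $O_f$ is open in $\Gamma_f(E)$ and $O_f'$ is open in $C^\alpha(M,Z)$. By the same lemma, $\phi_f$ and $\phi_f^{-1}$ are continuous and take $C^\beta$-families to $C^\beta$-families (the constant map with value $f$ being a $C^\beta$-family). With Lemma~\ref{sections}\,(b), we get
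\begin{equation}\label{star}
g\colon L\to O_f'\mbox{ is a $C^\beta$-family}\quad\Longleftrightarrow\quad\phi_f^{-1}\circ g\mbox{ is $C^\beta$.}
\end{equation}
Taking $g=\phi_f$ shows that $\phi_f$ is a $C^\infty$-family. Now (\ref{star}), applied to any other chart $\tilde\phi^{-1}$ of the collection, shows that $\tilde\phi^{-1}\circ\phi_f$ is smooth on its open domain. So we have a smooth atlas compatible with the compact-open $C^\alpha$-topology.

Finally, $C^\beta$-maps and $C^\beta$-families are both continuous (Lemma~\ref{criterion}), and both notions are local in~$L$. To compare them, we may thus assume that the image lies in one set~$O_f'$, where they agree by~(\ref{star}).
\end{proof}

\section{Constructions for compact domains}
We now prove Theorem~\ref{main}. Let $N$ be the directed union of open sets $N_i$ with local additions $\Sigma_i\colon U_i\to N_i$. Abbreviate $\pi:=\pi_{TN}$, $\cC:=C^\alpha(M,N)$ and $\Gamma_f:=\Gamma_f(TN)$.

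\subsection*{The manifold structure}
Each $\Sigma_i$ is a chart bundle for $N$, with $E=TN$. For $f\in\cC$, the compact set $f(M)$ lies in some~$N_i$, and then $f=\phi_f(0)\in O_f'$ for the pair $(\Sigma_i,f)$. Proposition~\ref{atlas} therefore gives $\cC$ a canonical manifold structure. This proves the first assertion of Theorem~\ref{main}.

\subsection*{The tangent bundle}
The point evaluations $\ve_y\colon\cC\to N$ are smooth, since $\ve_y(\phi_f(\tau))=\Sigma_i(\tau(y))$. For $v\in T\cC$, define $\Psi(v)\colon M\to TN$ by $\Psi(v)(y):=T\ve_y(v)$. Note that $\pi\circ\Psi(v)$ is the base point of~$v$.

\begin{prop}\label{tangent}
The space $C^\alpha(M,TN)$ has a canonical manifold structure, and $\Psi$ is a $C^\infty$-diffeomorphism from $T\cC$ onto it.
\end{prop}
\begin{proof}
Let $\Sigma\colon U\to N$ be one of the~$\Sigma_i$, with $\theta=(\pi,\Sigma)\colon U\to U'$. On the open set $\dot U:=\{(u,w)\in TN\oplus TN\colon u\in U\}$, define
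\[
\dot\Sigma(u,w):=\frac{d}{dt}\Big|_{t=0}\Sigma(u+tw)\in TN.
\]
We claim that $\dot\Sigma$ is a chart bundle for $TN$, with associated open set
\[
\dot U':=\{(p,\xi)\in N\times TN\colon(p,\pi(\xi))\in U'\}.
\]
This can be checked over an open set $B\sub N$ with $TB\cong B\times F$. There, write $\theta^{-1}(p,z)=(p,\rho(p,z))$ with a smooth $F$-valued map~$\rho$. For each~$p$, the maps $\Sigma(p,\cdot)$ and $\rho(p,\cdot)$ are mutually inverse, and hence so are their tangent maps. Thus the smooth maps
\[
(p,u,w)\mto\big(p,T\Sigma(0_p,(u,w))\big)\quad\mbox{and}\quad(p,\xi)\mto\big(p,T\rho(0_p,\xi)\big)
\]
are mutually inverse between the parts of $\dot U$ and $\dot U'$ over~$B$. The first of them is $(p,u,w)\mto(p,\dot\Sigma(p,u,w))$, which proves the claim.

By Lemma~\ref{sections}\,(a), the bijection attached to the pair $(\dot\Sigma,f)$ is
\[
\dot\phi_f\colon O_f\times\Gamma_f\to\{\xi\in C^\alpha(M,TN)\colon\pi\circ\xi\in O_f'\},\quad(\tau,\eta)\mto\dot\Sigma\circ(\tau,\eta),
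\]
where $O_f$ and $O_f'$ belong to $(\Sigma,f)$. As the sets $O_f'$ cover $\cC$, the images of the $\dot\phi_f$ cover $C^\alpha(M,TN)$. So the $\dot\phi_f^{-1}$ define a canonical structure, by Proposition~\ref{atlas}. For $(\tau,\eta)\in O_f\times\Gamma_f$ and $y\in M$, we have
\[
\Psi\big(T\phi_f(\tau,\eta)\big)(y)=\frac{d}{dt}\Big|_{t=0}\Sigma\big(\tau(y)+t\eta(y)\big)=\dot\phi_f(\tau,\eta)(y).
\]
Thus $\Psi\circ T\phi_f=\dot\phi_f$. Hence $\Psi$ maps the part of $T\cC$ over $O_f'$ diffeomorphically onto the part of $C^\alpha(M,TN)$ over~$O_f'$. Since $\Psi$ preserves base points and the $O_f'$ cover~$\cC$, it is a diffeomorphism.
\end{proof}

\subsection*{Local additions and the exponential law}
\begin{proof}[Proof of Theorem~\ref{main}\,(a)]
The sets $\cC_i:=\{f\in\cC\colon f(M)\sub N_i\}$ are open, upward directed and cover~$\cC$, and $\cC_i=\cC$ if $N_i=N$. It suffices to give each $\cC_i$ a local addition. Write $\Sigma:=\Sigma_i$ and $\theta=(\pi,\Sigma)\colon U\to U'$. By Lemma~\ref{pointwise} and Proposition~\ref{tangent}, the sets
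\[
\cU:=\{v\in T\cC\colon\Psi(v)(M)\sub U\},\quad\cU':=\{(f,h)\in\cC\times\cC\colon(f,h)(M)\sub U'\}
\]
are open in $T\cC_i$ and $\cC_i\times\cC_i$, respectively. The maps
\begin{align*}
\cU&\to\cU', & v&\mto\big(\pi\circ\Psi(v),\,\Sigma\circ\Psi(v)\big),\\
\cU'&\to\cU, & (f,h)&\mto\Psi^{-1}\big(\theta^{-1}\circ(f,h)\big)
\end{align*}
are mutually inverse. They are smooth by Lemma~\ref{pointwise}, because smooth maps into the canonical manifolds $\cC$ and $C^\alpha(M,TN)$ are the same as $C^\infty$-families. Recall that $\pi\circ\Psi(v)$ is the base point of~$v$. Finally, for $f\in\cC_i$ we have $\Psi(0_f)(y)=0_{f(y)}$, whence $0_f\in\cU$ and $\Sigma\circ\Psi(0_f)=f$. So $v\mto\Sigma\circ\Psi(v)$ is a local addition on~$\cC_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(b)]
By (a) and the first assertion of the theorem, both $C^\beta(L,\cC)$ and $C^{\beta,\alpha}(L\times M,N)$ have canonical structures. The map $\Phi$ is a bijection, since $\cC$ is canonical and $G(x,\cdot)\in\cC$ for every $C^{\beta,\alpha}$-map $G$ (Lemma~\ref{freeze}). Let $P$ be a manifold and $k\colon P\to C^\beta(L,\cC)$ a map. As all three mapping spaces are canonical,
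\begin{align*}
k\mbox{ is smooth}\;&\Longleftrightarrow\;k^\wedge\colon P\times L\to\cC\mbox{ is }C^{\infty,\beta}\\
&\Longleftrightarrow\;(k^\wedge)^\wedge=(\Phi\circ k)^\wedge\colon P\times L\times M\to N\mbox{ is }C^{\infty,\beta,\alpha}\\
&\Longleftrightarrow\;\Phi\circ k\mbox{ is smooth.}
\end{align*}
The choices $k=\id$ and $k=\Phi^{-1}$ show that $\Phi$ and $\Phi^{-1}$ are smooth.
\end{proof}

\appendix
\section{Proofs of the two calculus lemmas}\label{app}
\begin{proof}[Proof of Lemma~\ref{freeze}]
If $y\in V^o$, then $c'=b$ by Schwarz' Theorem, and (\ref{mvi}) is the mean value inequality for $s\mto c(s)-sb(0)$. Both sides of (\ref{mvi}) are continuous in the variables $y_i$ with $i\neq j$, and $V_i^o$ is dense in~$V_i$. So (\ref{mvi}) holds in general. Letting $t\to0$, we see that $d^{\gamma+e_j}h(y;w,u)$ is the derivative of $d^\gamma h(\cdot\,;w)$ at $y$ in the direction $u$ whenever $y_j\in V_j^o$, wherever the other $y_i$ lie. Repeated use of this fact for $h=G$ gives the final assertion.
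\end{proof}

\begin{proof}[Proof of Lemma~\ref{coordinates}]
We follow the recursive definition of $T^\gamma h$, the case $\gamma=0$ being trivial. Each step leads from some $\gamma$ to $\gamma+e_j$. A point of $T^{\gamma+e_j}V$ is a pair $(z,z')$ with $z\in T^\gamma V$ and $z'\in T^{\gamma_j}H_j$. If $c$ runs through the components of $T^\gamma h$, then the components of $T^{\gamma+e_j}h$ are the $c(z)$, followed by the directional derivatives $D_{z'}c(z)$.

(a) Mark the coordinates of $z'$ with primes. For $y_j\in V_j^o$, multilinearity and Lemma~\ref{freeze} show that a term $d^\delta h(y;w_1,\ldots,w_r)$ has the derivative
\[
d^{\delta+e_j}h(y;w_1,\ldots,w_r,y_j')+\sum_l d^\delta h(y;w_1,\ldots,w_l',\ldots,w_r)
\]
in the direction~$z'$, where $l$ runs over the entries belonging to the $j$th factor. This is again a sum of the stated form. It is continuous on all of $T^{\gamma+e_j}V$, and so it also gives the differential at boundary points.

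(b) Put $\iota_0:=\id_V$ and $\iota_{\gamma+e_j}(y,w,u):=(\iota_\gamma(y,w),z')$ with $z':=(u,0,\ldots,0)$. Then $\iota_\gamma(y,w)$ has base point~$y$, and its fibre coordinates depend only on~$w$. Hence $\iota_\gamma(y,w)+tz'=\iota_\gamma(y+tu,w)$. By induction, the last component of $T^\gamma h$ at this point is $d^\gamma h(y+tu;w)$. Its derivative at $t=0$ is $d^{\gamma+e_j}h(y;w,u)$ if $y_j\in V_j^o$, and the identity in (b) extends to all $y$ by continuity.
\end{proof}

\end{document}
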